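\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\hpi}{\widehat{\pi}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wB}{\widetilde{\BB}}
\newcommand{\wF}{\widetilde{\FF}}
\newcommand{\Deltat}{\Delta^{\mathrm{trig}}}
\DeclareMathOperator{\ReTr}{Re\,Tr}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem*{thmW}{Theorem \ref{thm:wish}}
\newtheorem*{corrW}{Corollary \ref{corr:wish}}
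\newtheorem*{thmJ}{Theorem \ref{thm:jac}}
\newtheorem*{corrJ}{Corollary \ref{corr:jac}}

\numberwithin{equation}{section}

\begin{document}

\title[Multilevel Wishart and Jacobi ensembles from Lebesgue measure]{A short proof of the matrix models for multilevel Heckman-Opdam and multivariate Bessel measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of two theorems of Sun: the multilevel eigenvalues of a generalized Wishart matrix form a multivariate Bessel ensemble, and those of a Jacobi matrix form a principally specialized Heckman-Opdam ensemble, as conjectured by Borodin-Gorin. Both follow by multiplying the image of Lebesgue measure on rectangular matrices by an elementary density. No identity for Macdonald, Bessel, or Heckman-Opdam functions is assumed. The argument is the same for $\beta = 1, 2, 4$ and for any number of levels, so it proves the Borodin-Gorin conjecture in its full range.
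\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns two measures on interlacing arrays, built from the branching rules of multivariate Bessel functions and of Heckman-Opdam hypergeometric functions, and their realization by eigenvalues of nested random matrices. In \cite{Sun}, Sun realized the first by real generalized Wishart matrices, extending the complex case due to Dieker-Warren \cite{DW}. He realized a principal specialization of the second by real and complex Jacobi matrices. The latter result, conjectured by Borodin-Gorin, turns their Gaussian free field limit theorem in \cite{BG} into a statement about random matrices.

Our aim is to prove these results by elementary means. The starting point is that the Jacobi model, like the Wishart model, records the singular values of the top rows of a single rectangular matrix with an explicit density. It is therefore enough to find how these singular values are distributed under Lebesgue measure, and to multiply by the density at the end.

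We now state the results. Throughout, $\KK$ is $\RR$, $\CC$, or $\HH$, with $\beta = \dim_\RR \KK$ and $\theta = \beta/2$. The top $l$ rows of a matrix $Y$ form the matrix $Y_l$. For finite real sequences we write
\[
|\lambda| = \sum_i \lambda_i, \qquad [\lambda] = \prod_i \lambda_i, \qquad \Delta(\lambda) = \prod_{i < j} |\lambda_i - \lambda_j|, \qquad \Delta(\kappa, \lambda) = \prod_{i, j} |\kappa_i - \lambda_j|,
\]
and $\kappa \prec \lambda$ means that all entries are positive and $\lambda_1 > \kappa_1 > \lambda_2 > \kappa_2 > \cdots$.

\subsection{Results for generalized $\beta$-Wishart ensembles} \label{sec:intro-wish}

Fix $n \geq 1$ and real parameters $\pi_1, \ldots, \pi_n$ and $\hpi_1, \hpi_2, \ldots$ with all $\pi_j + \hpi_i > 0$. Let $Y$ have $n$ columns, infinitely many rows, and independent entries in $\KK$, where $Y_{ij}$ has density proportional to $e^{-\theta(\pi_j + \hpi_i)|y|^2}$. Thus $Y_{ij}$ is a centered Gaussian of variance $(\pi_j + \hpi_i)^{-1}$. The \emph{multilevel generalized $\beta$-Wishart ensemble} is the sequence $\mu^1, \mu^2, \ldots$, where $\mu^l$ lists the non-zero eigenvalues of $Y_l^* Y_l$ in decreasing order.

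For $\kappa$ of length $\min\{l - 1, n\}$ and $\lambda$ of length $\min\{l, n\}$, set
\begin{equation} \label{eq:K}
K_l(\kappa, \lambda) = 1_{\kappa \prec \lambda}\, \frac{\Delta(\lambda)\, \Delta(\kappa, \lambda)^{\theta - 1}}{\Delta(\kappa)^{2\theta - 1}} \times
\begin{cases}
\dfrac{1}{\Gamma(\theta)^{l - 1}\, \Gamma(\theta(n - l + 1))}\, \dfrac{[\lambda]^{\theta(n - l + 1) - 1}}{[\kappa]^{\theta(n - l + 2) - 1}} & l \leq n,\\[2.5ex]
\Gamma(\theta)^{-n} & l > n.
\end{cases}
\end{equation}
Let $dU$ be the Haar probability measure on the group $U_n(\KK)$ of matrices with $U^*U = 1$. Viewing $\pi$ and $\lambda$ as $n \times n$ diagonal matrices, with $\lambda$ padded by zeros, define the HCIZ integral
\[
h_\pi(\lambda) = \int_{U_n(\KK)} e^{-\theta \ReTr(U \pi U^* \lambda)}\, dU.
\]

\begin{thmW}
For $\beta = 1, 2, 4$, the generalized $\beta$-Wishart eigenvalues are a Markov chain started from $\mu^0 = \varnothing$, whose step from $\mu^{m - 1} = \kappa$ to $\mu^m = \lambda$ has density
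\[
\prod_{j = 1}^n \big(\theta(\pi_j + \hpi_m)\big)^\theta\, e^{-\theta \hpi_m(|\lambda| - |\kappa|)}\, \frac{h_\pi(\lambda)}{h_\pi(\kappa)}\, K_m(\kappa, \lambda).
\]
\end{thmW}

\begin{corrW}
For $\beta = 1, 2, 4$ and every $m$, the array $(\mu^1, \ldots, \mu^m)$ is distributed as the multivariate Bessel ensemble with parameters $(\pi, \hpi)$, whose density is (\ref{eq:mvb}).
\end{corrW}

\subsection{Results for $\beta$-Jacobi ensembles} \label{sec:intro-jac}

Fix integers $A \geq n \geq 1$. Let $X$ and $Y$ have $n$ columns, with $A$ rows in $X$ and infinitely many in $Y$, and let all their entries be independent standard Gaussians in $\KK$. The \emph{multilevel $\beta$-Jacobi ensemble} is the sequence $x^1, x^2, \ldots$, where $x^l$ lists in increasing order the eigenvalues other than $1$ of
\[
J_l = X^*X\, (X^*X + Y_l^* Y_l)^{-1}.
\]

\begin{thmJ}
Let $\beta = 1, 2, 4$, let $m \geq 1$, and put $r = \min\{m, n\}$. Almost surely $x^l$ has $\min\{l, n\}$ entries, all in $(0, 1)$, and $1 - x^1 \prec \cdots \prec 1 - x^m$. On this set $(x^1, \ldots, x^m)$ has density proportional to
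\begin{equation} \label{eq:jac}
\Delta(x^m)\, [x^m]^{\theta(A + m - n) - 1}\, [1 - x^r]^{\theta(n - r + 1) - 1} \prod_{l = 1}^{m - 1} [x^l]^{-2\theta}\, \Delta(x^l)^{2 - 2\theta}\, \Delta(x^l, x^{l + 1})^{\theta - 1}.
\end{equation}
\end{thmJ}

\begin{corrJ}
For $\beta = 1, 2, 4$ and every $m$, the array $(-\log x^1, \ldots, -\log x^m)$ is distributed as the Heckman-Opdam ensemble (\ref{eq:ho}) with $\pi = (A - n + 1, \ldots, A)$ and $\hpi = (0, 1, 2, \ldots)$.
\end{corrJ}

\subsection{Relation to the literature}

The complex generalized Wishart ensemble was introduced by Borodin-P\'ech\'e \cite{BP}, and its multilevel law was found in \cite{DW}. The case $\beta = 1$ of Theorem \ref{thm:wish} and Corollary \ref{corr:wish} is \cite[Theorem 3.4 and Corollary 3.5]{Sun}. The density (\ref{eq:jac}) is the $\beta$-Jacobi corners process of \cite{BG} with $N = m$, $M = n$, and $\alpha = A - n + 1$, and Theorem \ref{thm:jac} is the conjecture of \cite[Section 1.5]{BG}. For $\beta = 1, 2$ and $m \leq n$, Theorem \ref{thm:jac} and Corollary \ref{corr:jac} are \cite[Theorems 4.3 and 4.5, Corollaries 4.4 and 4.6]{Sun}. We know of no other proof of the conjecture. A different matrix model for (\ref{eq:jac}) at $\beta = 2$ appears in \cite{AMW}.

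Sun's proof of the Jacobi theorem conditions on the spectrum of $X^*X$, applies the generalized Wishart theorem, and integrates an HCIZ integral against the Wishart eigenvalue density, separately for $\beta = 1$ and $\beta = 2$. The Wishart theorem in turn rests on \cite{DW} and on the null transition kernel of Forrester-Rains \cite{FR}. The corollaries further use Neretin's formula for corners of Hermitian matrices, the symmetry of the Bessel function in its two arguments, and evaluation and Cauchy identities obtained as limits from Macdonald polynomials. We assume none of these results.

The individual computations below have classical sources. The change of variables in Lemma \ref{lem:step} goes back to Dixon \cite{Dix} and Anderson \cite{And}, and was applied to rank one updates in \cite{FR}; Sun remarks that the projections studied there should give another approach to his theorem. The work closest to ours in method is Neretin's: for $m \leq n$, Proposition \ref{prop:row} is \cite[Proposition 1.2]{Ner}, and \cite[Section 1.4]{Ner} integrates powers of $\det(1 + ZZ^*)$ against it. Lemma \ref{lem:volume} is an iterated Dixon-Anderson integral. Proposition \ref{prop:rowcol} amounts to the singular value density combined with the corners formula of \cite{Bar} and \cite[Proposition 1.1]{Ner}. The group average in the proof of Theorem \ref{thm:wish} is the idea of \cite{DW}, also used in \cite{Sun}. Normalizing $Y$ by a square root of $X^*X$ is the first step of \cite[Proposition 4.2]{Sun}, and the law obtained in Lemma \ref{lem:t} is the matrix $t$ distribution \cite{Dic, DG}. We prove all of these here. Our contribution is the route through them described in Section \ref{sec:outline}.

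\begin{remark}
Three printed formulas need correcting in order to compare statements.
\begin{itemize}
\item In \cite[Theorem 3.4]{Sun}, the numerical factor $\Gamma(m/2)^{-1} \Gamma(1/2)^{-m}$ should be $2^{-n/2}$ times the Gamma factor in (\ref{eq:K}). For $m = n = 1$ the kernel must be a rescaled $\chi^2_1$ density.
\item In \cite[Theorem 4.5]{Sun}, the exponents $\frac{A + m - n - 4}{2}$ and $\frac{n - m + 1}{2}$ should be $\frac{A + m - n - 2}{2}$ and $\frac{n - m - 1}{2}$, as in (\ref{eq:jac}). For $m = n = 1$ the law must be $\mathrm{Beta}(A/2, 1/2)$.
\item In the arXiv version of \cite[Definition 1.1]{BG}, $(N - M)_+$ should be $(M - N)_+$, as the one-level density given there requires when $N = 1$.
\end{itemize}
\end{remark}

\subsection{Outline of method and organization} \label{sec:outline}

In Section \ref{sec:leb}, one Jacobian gives the joint distribution of the spectra of the matrices $Y_l^*Y_l$ under Lebesgue measure. Applying it to $Y^*$ as well adds the spectra of the left columns of $Y$. This use of transposition replaces all special function identities. In Section \ref{sec:wish} we multiply by the Gaussian density. In Section \ref{sec:jac}, which is independent of Section \ref{sec:wish}, we integrate out $X$ \emph{before} passing to eigenvalues. This leaves a matrix $Z$ with density proportional to $\det(1 + Z^*Z)^{-\theta(A + m)}$, so no conditioning on the spectrum of $X^*X$ and no HCIZ integral is needed. The principal specialization then comes from the substitution $\tau = e^\mu - 1$. Section \ref{sec:rowcol} is used only for the two corollaries.

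\section{Multivariate Bessel functions, Heckman-Opdam functions, and Lebesgue measure} \label{sec:leb}

\subsection{Notations}

The letter $c$ denotes a finite positive constant which depends only on $\beta$ and on matrix sizes, and may change from line to line. Functions such as $e^{-\mu}$ are applied entrywise. Lebesgue measure on $\KK$ is normalized by $\int e^{-|y|^2} dy = 1$. Then $y \mapsto \|y\|^2$ sends Lebesgue measure on $\KK^d$ to $w^{\theta d - 1} dw / \Gamma(\theta d)$.

Vectors are rows, and $\|Y\|^2 = \sum_{i, j} |Y_{ij}|^2$. Over each $\KK$, a Hermitian matrix equals $UDU^*$ with $U \in U_n(\KK)$ and $D$ real diagonal. Its eigenvalues, and those of any similar matrix, are the diagonal entries of $D$, and its determinant is their product. The matrices $Y^*Y$ and $YY^*$ have the same non-zero eigenvalues. If $T$ is positive definite, then $y \mapsto yT$ has real Jacobian $(\det T)^\beta$. Since Jacobians multiply, $\det(TST) = (\det T)^2 \det S$ for positive definite $S$.

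A \emph{pattern} with $m$ rows is an array $\mu = (\mu^1 \prec \cdots \prec \mu^m)$ in which $\mu^l$ has length $\min\{l, r\}$, where $r \leq m$ is the length of the top row $\mu^m$. We put $\mu^0 = \varnothing$ and
\[
\langle s, \mu \rangle = \sum_{l = 1}^m s_l \big(|\mu^l| - |\mu^{l - 1}|\big).
\]
The patterns with $m$ rows and top row $\lambda$ form the set $\GT^m_\lambda$, with Lebesgue measure $d\mu^{<m}$.

\subsection{Definition of the multivariate Bessel and Heckman-Opdam functions}

The rational and trigonometric branching weights of a pattern are
\begin{equation} \label{eq:psi}
\psi(\mu) = \bigg( \frac{[\mu^r]}{[\mu^m]} \prod_{l = 1}^{m - 1} \frac{\Delta(\mu^l, \mu^{l + 1})}{\Delta(\mu^l)\, \Delta(\mu^{l + 1})} \bigg)^{\theta - 1}, \qquad \Psi(\mu) = \psi(1 - e^{-\mu}) \prod_{l = 1}^{m - 1} e^{(\theta - 1)|\mu^l|}.
\end{equation}
For $\lambda$ of length $r \leq m$, set $V_m(\lambda) = \Delta(\lambda)^\theta\, [\lambda]^{\theta(m - r)}$ and
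\[
\phi_m(\lambda, s) = \int_{\GT^m_\lambda} e^{\langle s, \mu \rangle} \psi(\mu)\, d\mu^{<m}, \qquad \Phi_m(\lambda, s) = \int_{\GT^m_\lambda} e^{\langle s, \mu \rangle} \Psi(\mu)\, d\mu^{<m}.
\]
Following \cite{GK} and \cite{BG}, the dual multivariate Bessel and dual Heckman-Opdam functions are defined in \cite[Section 2]{Sun} by
\[
\wB^{r, m}_\beta(\lambda, s) = c\, \frac{[\lambda]^{\theta - 1}\, \phi_m(\lambda, s)}{V_m(\lambda)}, \qquad \wF^{r, m}_\beta(\lambda, s) = c\, \frac{[1 - e^{-\lambda}]^{\theta - 1}\, \Phi_m(\lambda, s)}{\Deltat(\lambda)^\theta\, [1 - e^{-\lambda}]^{\theta(m - r)}},
\]
where $\Deltat(\lambda) = \prod_{i < j} 2 \sinh\frac{\lambda_i - \lambda_j}{2}$. Omitting the first factor of each numerator gives $\BB^{r, m}_\beta$ and $\FF^{r, m}_\beta$, up to constants. The denominators cancel in the densities of the ensembles, so we work directly with $\phi_m$ and $\Phi_m$.

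\subsection{Spectra of rows}

\begin{lemma} \label{lem:step}
Let $M$ be an $n \times n$ positive semi-definite matrix whose non-zero eigenvalues $\kappa$ are simple and $\min\{l - 1, n\}$ in number. The map taking $y \in \KK^n$ to the non-zero eigenvalues $\lambda$ of $M + y^*y$ sends $dy$ to $K_l(\kappa, \lambda)\, d\lambda$.
\end{lemma}
\begin{proof}
Let $a_1 > \cdots > a_p$ be the distinct eigenvalues of $M$, and let $d_i$ be their multiplicities. If $l > n$, then $a = \kappa$. If $l \leq n$, then $a = (\kappa, 0)$, $p = l$, and $d_p = n - l + 1$. All other $d_i$ equal $1$. Let $w_i$ be the squared norm of the component of $y$ in the $a_i$-eigenspace. Then $dy$ is sent to
\begin{equation} \label{eq:dw}
\prod_{i = 1}^p \frac{w_i^{\theta d_i - 1}\, dw_i}{\Gamma(\theta d_i)}.
\end{equation}
Take an orthonormal eigenbasis of $M$ which contains the normalized components of $y$. In this basis $M + y^*y$ is the direct sum of a zero block and the \emph{real} matrix $\diag(a) + (\sqrt{w_i w_j})_{i, j = 1}^p$. The characteristic polynomial of the latter is
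\[
P(z) = \prod_i (z - a_i) - \sum_i w_i \prod_{j \neq i} (z - a_j), \qquad \text{so that} \qquad w_i = -\frac{P(a_i)}{\prod_{j \neq i} (a_i - a_j)}.
\]
Thus $w \mapsto P$ is a bijection from $\RR^p$ to the real monic polynomials of degree $p$. All $w_i$ are positive exactly when each $P(a_i)$ has sign $(-1)^i$. This happens exactly when the roots $\lambda$ of $P$ satisfy $\lambda_1 > a_1 > \cdots > \lambda_p > a_p$, that is, when $\kappa \prec \lambda$.

Up to sign, the map from the roots of $P$ to its coefficients has Jacobian $\Delta(\lambda)$, the map from the coefficients to the values $P(a_i)$ has Jacobian $\Delta(a)$, and the map from these values to $w$ has Jacobian $\Delta(a)^{-2}$. Hence
\[
dw = \frac{\Delta(\lambda)}{\Delta(a)}\, d\lambda \qquad \text{and} \qquad \prod_i w_i = \frac{\Delta(a, \lambda)}{\Delta(a)^2}.
\]
For $l > n$, substitution in (\ref{eq:dw}) gives (\ref{eq:K}). For $l \leq n$, there is an extra factor $w_p^{\theta(n - l)}$, and we obtain (\ref{eq:K}) from $w_p = [\lambda]/[\kappa]$, $\Delta(a) = \Delta(\kappa)[\kappa]$, and $\Delta(a, \lambda) = \Delta(\kappa, \lambda)[\lambda]$.
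\end{proof}

For an $m \times n$ matrix $Y$, put $r = \min\{m, n\}$ and $\row Y = (\mu^1, \ldots, \mu^m)$, where $\mu^l$ lists the non-zero eigenvalues of $Y_l^* Y_l$ in decreasing order.

\begin{prop} \label{prop:row}
For almost every $Y$, the array $\row Y$ is a pattern whose top row has length $r$. The map $\row$ sends $dY$ to the measure with density $\prod_{l = 1}^m K_l(\mu^{l - 1}, \mu^l) = c\, W(\mu)$ on such patterns, where
\begin{align}
W(\mu) &= \Delta(\mu^m)\, [\mu^r]^{\theta(n - r + 1) - 1} \prod_{l = 1}^{m - 1} \Delta(\mu^l)^{2 - 2\theta}\, \Delta(\mu^l, \mu^{l + 1})^{\theta - 1} \label{eq:W1}\\
&= [\mu^m]^{\theta - 1}\, V_n(\mu^m)\, \psi(\mu). \label{eq:W2}
\end{align}
\end{prop}
\begin{proof}
If $y$ is the last row of $Y$, then $Y^*Y = Y_{m - 1}^* Y_{m - 1} + y^*y$. Integrate over $y$ by Lemma \ref{lem:step} and induct on $m$. In the product of the $K_l$, the powers of $[\mu^l]$ telescope, which gives (\ref{eq:W1}). Finally, $[\mu^r]^{n - r} = [\mu^m]^{n - r}$ because $r = m$ or $r = n$, so (\ref{eq:W2}) follows from (\ref{eq:psi}).
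\end{proof}

\subsection{Spectra of rows and columns} \label{sec:rowcol}

Put $\col Y = \row Y^*$. This array lists the non-zero eigenvalues of the top left corners of $Y^*Y$. It has $n$ rows and the same top row as $\row Y$.

\begin{lemma} \label{lem:volume}
For $r \leq m$ and almost every $\lambda$ of length $r$, we have $\phi_m(\lambda, 0) = c\, V_m(\lambda)$.
\end{lemma}
\begin{proof}
For $Y$ of size $m \times r$, compute the distribution of the common top row by applying (\ref{eq:W2}) to $Y$ and to $Y^*$. This gives $V_r(\lambda)\, \phi_m(\lambda, 0) = c\, V_m(\lambda)\, \phi_r(\lambda, 0)$ almost everywhere. So for each $r$ it suffices to treat $m = r$. We induct on $r$, the case $r = 1$ being trivial.

Let $\lambda' = (\lambda_1 - \lambda_r, \ldots, \lambda_{r - 1} - \lambda_r)$. Subtracting $\lambda_r$ from every entry and deleting the resulting zero maps $\GT^r_\lambda$ onto $\GT^r_{\lambda'}$. This map preserves $\psi$, since the differences involving the deleted entry become the factor $[\mu^{r - 1}]/[\lambda']$ in (\ref{eq:psi}). As $\lambda'$ has length $r - 1$, induction gives
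\[
\phi_r(\lambda, 0) = \phi_r(\lambda', 0) = c\, \Delta(\lambda')^\theta\, [\lambda']^\theta = c\, \Delta(\lambda)^\theta. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:rowcol}
On $m \times n$ matrices, the map $Y \mapsto (\row Y, \col Y)$ sends $dY$ to the measure
\[
c\, [\lambda]^{\theta - 1}\, \psi(\mu)\, \psi(\nu)\, d\lambda\, d\mu^{<m}\, d\nu^{<n}
\]
on pairs $\mu \in \GT^m_\lambda$, $\nu \in \GT^n_\lambda$ with a common top row $\lambda$ of length $r$.
\end{prop}
\begin{proof}
Let $F$ and $G$ be non-negative measurable functions of patterns. The average $\int G(\col(YU))\, dU$ depends only on the non-zero spectrum $\lambda = \lambda(Y)$ of $Y^*Y$; call it $\overline{G}(\lambda)$. Since $Y \mapsto YU$ preserves both $dY$ and $\row Y$,
\begin{equation} \label{eq:avg}
\int F(\row Y)\, G(\col Y)\, dY = \int F(\row Y)\, \overline{G}(\lambda(Y))\, dY.
\end{equation}
First let $F$ be an arbitrary function of $\lambda$ alone, and evaluate both sides by applying (\ref{eq:W2}) to $Y^*$. With Lemma \ref{lem:volume}, this shows that for almost every $\lambda$,
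\[
\int_{\GT^n_\lambda} G(\nu)\, \psi(\nu)\, d\nu^{<n} = \overline{G}(\lambda)\, \phi_n(\lambda, 0) = c\, \overline{G}(\lambda)\, V_n(\lambda).
\]
For general $F$, by (\ref{eq:W2}) the right side of (\ref{eq:avg}) is $c \int F(\mu)\, \overline{G}(\lambda)\, V_n(\lambda)\, [\lambda]^{\theta - 1} \psi(\mu)\, d\lambda\, d\mu^{<m}$. Substituting the previous display completes the proof.
\end{proof}

\section{The multivariate Bessel ensemble and the generalized $\beta$-Wishart ensemble} \label{sec:wish}

\subsection{Definition of the multivariate Bessel ensemble}

Let $r = \min\{m, n\}$. The first $m$ levels of the \emph{multivariate Bessel ensemble} with parameters $(\pi, \hpi)$ form a random pattern $\mu$ whose top row $\lambda$ has length $r$, with density proportional to
\begin{equation} \label{eq:mvb}
[\lambda]^{\theta - 1}\, \phi_n(\lambda, -\theta\pi)\, e^{-\theta \langle \hpi, \mu \rangle}\, \psi(\mu).
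\end{equation}
This is \cite[(3.1)]{Sun}, where the first two factors are written as a multiple of $V_n(\lambda)\, \wB^{r, n}_\beta(\lambda, -\theta\pi)$.

\subsection{Matrix model at $\beta = 1, 2, 4$}

Let $Y$ denote the top $m$ rows of the Gaussian matrix of Section \ref{sec:intro-wish}. Taking traces shows that its $l$th row has squared norm $|\mu^l| - |\mu^{l - 1}|$, and likewise for columns. So $Y$ has density
\begin{equation} \label{eq:gauss}
C_m\, e^{-\theta \langle \hpi, \row Y \rangle}\, e^{-\theta \langle \pi, \col Y \rangle}, \qquad C_m = \prod_{i = 1}^m \prod_{j = 1}^n \big(\theta(\pi_j + \hpi_i)\big)^\theta.
\end{equation}

\begin{theorem} \label{thm:wish}
For $\beta = 1, 2, 4$, the generalized $\beta$-Wishart eigenvalues are a Markov chain started from $\mu^0 = \varnothing$, whose step from $\mu^{m - 1} = \kappa$ to $\mu^m = \lambda$ has density
\[
\prod_{j = 1}^n \big(\theta(\pi_j + \hpi_m)\big)^\theta\, e^{-\theta \hpi_m(|\lambda| - |\kappa|)}\, \frac{h_\pi(\lambda)}{h_\pi(\kappa)}\, K_m(\kappa, \lambda).
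\]
\end{theorem}
\begin{proof}
The map $Y \mapsto YU$ preserves $dY$ and $\row Y$. In computing the law of $\row Y$, we may therefore replace the last factor of (\ref{eq:gauss}), which equals $e^{-\theta \ReTr(\pi Y^*Y)}$, by its average $h_\pi(\mu^m)$ over $U$. By Proposition \ref{prop:row}, the array $(\mu^1, \ldots, \mu^m)$ has density
\[
C_m\, e^{-\theta \langle \hpi, \mu \rangle}\, h_\pi(\mu^m) \prod_{l = 1}^m K_l(\mu^{l - 1}, \mu^l).
\]
The ratio of these densities for $m$ and $m - 1$ is the stated function of $(\mu^{m - 1}, \mu^m)$.
\end{proof}

\begin{corr} \label{corr:wish}
For $\beta = 1, 2, 4$ and every $m$, the array $(\mu^1, \ldots, \mu^m)$ is distributed as the multivariate Bessel ensemble with parameters $(\pi, \hpi)$.
\end{corr}
\begin{proof}
Multiply the measure of Proposition \ref{prop:rowcol} by (\ref{eq:gauss}) and integrate out $\nu$. The result is a multiple of (\ref{eq:mvb}), which in particular has finite mass.
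\end{proof}

\section{The Heckman-Opdam ensemble and the $\beta$-Jacobi ensemble} \label{sec:jac}

\subsection{Definition of the Heckman-Opdam ensemble}

Again let $r = \min\{m, n\}$. The first $m$ levels of the \emph{Heckman-Opdam ensemble} with parameters $(\pi, \hpi)$ form a random pattern $\mu$ whose top row $\lambda$ has length $r$, with density proportional to
\begin{equation} \label{eq:ho}
[1 - e^{-\lambda}]^{\theta - 1}\, \Phi_n(\lambda, -\theta\pi)\, e^{-\theta \langle \hpi, \mu \rangle}\, \Psi(\mu).
\end{equation}
This is \cite[(4.1)]{Sun}, where the first two factors are written in terms of $\wF^{r, n}_\beta(\lambda, -\theta\pi)$.

\subsection{Reduction to a single matrix}

Let $X$ and $Y$ be as in Section \ref{sec:intro-jac}. Rescaling both by a common constant does not change $J_l$, so we may take the entries to have density $e^{-|y|^2}$. Since $A \geq n$, the matrix $S = X^*X$ is almost surely invertible. Put $Z = Y_m S^{-1/2}$.

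\begin{lemma} \label{lem:t}
The matrix $Z$ has density $c \det(1 + Z^*Z)^{-\theta(A + m)}$. If $\tau = \row Z$, then $x^l = 1/(1 + \tau^l)$ for $l \leq m$.
\end{lemma}
\begin{proof}
Given $X$, the density of $Z$ is $(\det S)^{\theta m} e^{-\|ZS^{1/2}\|^2}$. With $T = (1 + Z^*Z)^{1/2}$, we have $\|X\|^2 + \|ZS^{1/2}\|^2 = \ReTr(ST^2) = \|XT\|^2$. Substituting $X' = XT$, the unconditional density of $Z$ is
\[
\int \det(X^*X)^{\theta m}\, e^{-\|XT\|^2}\, dX = (\det T)^{-2\theta(A + m)} \int \det(X'^*X')^{\theta m}\, e^{-\|X'\|^2}\, dX'.
\]
The last integral is a constant, which proves the first claim. For the second, $Y_l = Z_l S^{1/2}$ gives $J_l = S^{1/2} (1 + Z_l^* Z_l)^{-1} S^{-1/2}$.
\end{proof}

\begin{lemma} \label{lem:mobius}
If $\tau$ is a pattern with $m$ rows and $x = 1/(1 + \tau)$, then $\psi(\tau) = \psi(1 - x) \prod_{l < m} [x^l]^{2 - 2\theta}$.
\end{lemma}
\begin{proof}
Entries $t, t'$ of $\tau$ and the corresponding entries $u, u'$ of $x$ satisfy
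\begin{equation} \label{eq:mobius}
t = \frac{1 - u}{u}, \qquad |t - t'| = \frac{|u - u'|}{uu'}.
\end{equation}
So passing from $1 - x$ to $\tau$ multiplies the bracket in (\ref{eq:psi}) by $u^{-d}$ for each entry $u$, where $d$ is the number of linear factors containing that entry in the numerator minus the number in the denominator. Let $k_l = \min\{l, r\}$ be the length of row $l$. In a row $l < m$ we have $d = k_{l - 1} + k_{l + 1} - 2(k_l - 1) + 1_{l = r} = 2$. In the top row we have $d = k_{m - 1} - (k_m - 1) - 1_{m > r} = 0$.
\end{proof}

\subsection{Matrix model at $\beta = 1, 2, 4$}

\begin{theorem} \label{thm:jac}
Let $\beta = 1, 2, 4$ and $m \geq 1$. Almost surely $x^l$ has $\min\{l, n\}$ entries, all in $(0, 1)$, and $1 - x^1 \prec \cdots \prec 1 - x^m$. On this set $(x^1, \ldots, x^m)$ has density proportional to (\ref{eq:jac}).
\end{theorem}
\begin{proof}
By Lemma \ref{lem:t} and Proposition \ref{prop:row}, the array $\tau$ is a pattern with density $c\, [1 + \tau^m]^{-\theta(A + m)}\, W(\tau)$. As $1 - x = \tau/(1 + \tau)$ is increasing in $\tau$, this gives the support. By (\ref{eq:mobius}), passing from $1 - x$ to $\tau$ multiplies the factor $[\,\cdot\,]^{\theta - 1} V_n(\cdot)$ in (\ref{eq:W2}) by $[x^m]^{1 - \theta n}$. With Lemma \ref{lem:mobius}, we get
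\[
W(\tau) = W(1 - x)\, [x^m]^{1 - \theta n} \prod_{l < m} [x^l]^{2 - 2\theta}.
\]
Since $d\tau = \prod_{l \leq m} [x^l]^{-2}\, dx$, the density of $x$ is
\[
c\, W(1 - x)\, [x^m]^{\theta(A + m - n) - 1} \prod_{l < m} [x^l]^{-2\theta},
\]
which by (\ref{eq:W1}) is a multiple of (\ref{eq:jac}).
\end{proof}

\begin{corr} \label{corr:jac}
For $\beta = 1, 2, 4$ and every $m$, the array $(-\log x^1, \ldots, -\log x^m)$ is distributed as the Heckman-Opdam ensemble with $\pi = (A - n + 1, \ldots, A)$ and $\hpi = (0, 1, 2, \ldots)$.
\end{corr}
\begin{proof}
Let $\mu = -\log x$ have top row $\lambda$, so that $\tau = e^\mu - 1$. For $\rho = (0, 1, 2, \ldots)$ we have $\langle \rho, \mu \rangle = (m - 1)|\lambda| - \sum_{l < m} |\mu^l|$. Lemma \ref{lem:mobius} and (\ref{eq:psi}) therefore give
\begin{equation} \label{eq:principal}
\psi(\tau)\, d\tau^{<m} = \Psi(\mu) \prod_{l < m} e^{\theta |\mu^l|}\, d\mu^{<m} = e^{\theta(m - 1)|\lambda|}\, e^{-\theta \langle \rho, \mu \rangle}\, \Psi(\mu)\, d\mu^{<m}.
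\end{equation}
The same identity, with $n$ in place of $m$, holds for $\col Z = e^\nu - 1$. The common top row contributes
\[
[1 + \tau^m]^{-\theta(A + m)}\, [\tau^m]^{\theta - 1}\, d\tau^m = e^{-\theta(A + m - 1)|\lambda|}\, [1 - e^{-\lambda}]^{\theta - 1}\, d\lambda.
\]
By Lemma \ref{lem:t} and Proposition \ref{prop:rowcol}, the pair $(\mu, \nu)$ thus has density
\[
c\, [1 - e^{-\lambda}]^{\theta - 1}\, e^{-\theta(A - n + 1)|\lambda|}\, e^{-\theta \langle \rho, \mu \rangle}\, \Psi(\mu)\, e^{-\theta \langle \rho, \nu \rangle}\, \Psi(\nu).
\]
Now $\rho = \hpi$ and $(A - n + 1)|\lambda| + \langle \rho, \nu \rangle = \langle \pi, \nu \rangle$. Integrating out $\nu$ leaves a multiple of (\ref{eq:ho}).
\end{proof}

\end{document}
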